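\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=3cm, right=3cm]{geometry}

\title{A Short Proof of the Strain-Gradient Limit for Dislocation Energies with Mixed Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\avg}{\mathop{\rlap{\kern0.1em$-$}}\!\int}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\maketitle

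\begin{abstract}
We give a short proof of Ginster's theorem that a planar nonlinear dislocation energy with mixed growth $\Gamma$-converges to a strain-gradient plasticity model. The accompanying compactness, rigidity and Bourgain--Brezis type statements are proved as well, under the original hypotheses. The Fourier-analytic construction behind the original proof is replaced by a real-variable argument: we remove from every dyadic square the cell carrying most dislocations, and the squares of the remaining masses are bounded by a telescoping sum. The only rigidity result we quote is the one for gradients on a disc.
\end{abstract}

\noindent\textbf{\textit{Mathematics Subject Classification:}} 49J45, 42B25, 74C05

\section{Introduction}

Crystals deform plastically through the motion of line defects called dislocations. For straight parallel edge dislocations, a cross section $\Omega\subseteq\R^2$ of the crystal carries a strain $\beta:\Omega\to\R^{2\times2}$ with
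\[
\curl\beta=\sum_i\eps\,\xi_i\,\delta_{x_i},
\]
where $\eps$ is the lattice spacing and the $\xi_i$ are lattice vectors. Such a field is not square integrable near the points $x_i$. One must therefore regularize the cores or let the energy grow subquadratically at large strains.

For about $|\log\eps|$ dislocations with regularized cores, Garroni, Leoni and Ponsiglione \cite{GLP} derived strain-gradient plasticity from linearized elasticity, and M\"uller, Scardia and Zeppieri \cite{MSZ} derived it from nonlinear elasticity. Energies of mixed growth were treated in \cite{SZ} for finitely many dislocations, and by Ginster \cite{Gi} for $|\log\eps|$ dislocations. The last result is the subject of this paper.

Its central difficulty is a rigidity estimate for fields whose curl is a measure, Theorem \ref{thm:rigidity} below. In the quadratic case, \cite{GLP,MSZ} obtain such estimates from an inequality of Bourgain and Brezis \cite{BB03,BB07}, which in the plane also has a short Hilbert space proof. To reach mixed growth, \cite{Gi} carries out the nonlinear construction of \cite{BB03} in two Lebesgue spaces at once. This uses Littlewood--Paley theory, Rubio de Francia's inequality and the multiplier theorem of Coifman, Rubio de Francia and Semmes. The result is transferred to Lipschitz domains, dualized, and combined with rigidity for gradients both in $L^{2,\infty}+L^p$ and with mixed growth, which builds on \cite{CDM,MP}. Later work covers higher dimensions \cite{CG} and several wells \cite{ARS}, again by means of Bourgain--Brezis estimates, and mixed growth in the three-dimensional line-tension regime \cite{CGM}. We know of no other proof of the theorem of \cite{Gi}.

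Our proof needs none of these tools. Rigidity for gradients shows at once that on a disc $B$ of radius $r$ the curl contributes at most $C|\curl\beta|(B)/r$ to the mean oscillation of $\beta$. Collecting these contributions in $L^2$ over all dyadic squares leads to $\sum_Q|\curl\beta|(Q)^2$, which diverges for a Dirac mass. However, by a lemma of John and Str\"omberg it is enough to control $\beta$ on $99\%$ of each square $Q$. We may thus cut out a neighbourhood of the small cell $S_Q$ of largest mass. What is left is connected, and telescoping gives
\[
\sum_Q|\curl\beta|(Q\setminus S_Q)^2\le C\,|\curl\beta|(\Omega)^2 .
\]
Since the argument compares distribution functions, mixed growth costs nothing extra.

The passage to the limit is shortened too. The self-energy is bounded from below by testing the curl constraint with one explicit function per dislocation, so that no subdivision into annuli and no compactness argument on them are needed. The recovery sequence is written down on all of $\Omega$ at once, without gluing across interfaces.

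Several ingredients are borrowed. Lemma \ref{lem:JS} is a version of the results of John \cite{Jo} and Str\"omberg \cite{Str}. Selecting the heaviest subcube and telescoping powers of dyadic masses is a device used by Stolyarov \cite[Section 3]{Sto} for Maz'ya's $\Phi$-inequalities; see also the martingale model in \cite{ASW}. The step we have not found in the literature is to join these two by chaining around the heaviest cell. Removing the curl by a potential is as in \cite{MSZ,LL}, and the cell problem on the circle is that of \cite[Lemma 5.1]{CGO}. The estimate on circles in Subsection \ref{sec:compactness}, the separation of near and far field, and the ansatz for the recovery sequence follow \cite{GLP,MSZ,Gi}. All of these steps are proved here. Besides textbook facts, we quote only the rigidity estimate \eqref{eq:FJM} and, for Theorem \ref{thm:BB} alone, Ne\v{c}as' inequality \eqref{eq:necas}.

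Subsections \ref{sec:setting} and \ref{sec:results} contain the model and the statements. The real-variable inequality is proved in Section \ref{sec:osc}, rigidity in Section \ref{sec:rigidity}, and compactness and $\Gamma$-convergence in Section \ref{sec:gamma}.

\subsection{Setting of the Problem}\label{sec:setting}

The hypotheses are those of \cite{Gi}. Fix $1<p<2$, a bounded simply connected Lipschitz domain $\Omega\subseteq\R^2$, and a lattice $\mathbb S$ generated by a basis of $\R^2$. Let $\rho_\eps>0$ satisfy, as $\eps\to0$,
\begin{equation}\label{eq:rho}
\rho_\eps/\eps^s\to\infty\ \text{ for every }s\in(0,1),\qquad |\log\eps|\,\rho_\eps^2\to0 .
\end{equation}
We write $\mathcal M(\Omega;\R^2)$ for the finite Radon measures. The set $X_\eps$ consists of the finite sums $\sum_i\eps\xi_i\delta_{x_i}$ with $\xi_i\in\mathbb S\setminus\{0\}$ for which the open discs $B_{\rho_\eps}(x_i)$ are pairwise disjoint and contained in $\Omega$. The operators $\curl$, $\Div$ and $\nabla^\perp=(-\partial_2,\partial_1)$ act row by row. Put
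\[
\Phi(t)=t^2\wedge t^p=\min\{t^2,t^p\},\qquad d(F)=\dist(F,SO(2)).
\]
The function $\Phi$ is increasing on $[0,\infty)$, and
\begin{equation}\label{eq:Phi}
\Phi(\lambda t)\le\lambda^2\Phi(t)\quad(\lambda\ge1),\qquad \Phi(t_1+t_2)\le4\Phi(t_1)+4\Phi(t_2).
\end{equation}
The density $W:\R^{2\times2}\to[0,\infty)$ is continuous, of class $C^2$ near $SO(2)$, and satisfies
\[
W(RF)=W(F),\qquad c\,\Phi(d(F))\le W(F)\le C\,\Phi(d(F))
\]
for all $F\in\R^{2\times2}$ and $R\in SO(2)$, with positive constants $c,C$. Let $\CC=D^2W(Id)$ and $W_0(F)=\frac12\CC F:F$. Taylor's formula and the growth condition give $W_0(F)\ge c|\sym F|^2$ and
\begin{equation}\label{eq:taylor}
|W(Id+F)-W_0(F)|\le\omega(|F|)\,|F|^2\qquad\text{for all }F,
\end{equation}
where $\omega$ is bounded and nondecreasing, and $\omega(t)\to0$ as $t\to0$. On $\mathcal M(\Omega;\R^2)\times L^p(\Omega;\R^{2\times2})$ consider
\[
E_\eps(\mu,\beta)=
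\begin{cases}
\displaystyle\frac1{\eps^2|\log\eps|^2}\int_\Omega W(\beta)\,dx&\text{if }\mu\in X_\eps\text{ and }\curl\beta=\mu,\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{definition}\label{def:conv}
Given $\eps_j\to0$, we write $(\mu_j,\beta_j)\to(\mu,\beta,R)$ if, for some rotations $R_j\to R$,
\[
\frac{\mu_j}{\eps_j|\log\eps_j|}\stackrel{*}{\rightharpoonup}\mu\ \text{ in }\mathcal M(\Omega;\R^2),\qquad
\frac{R_j^T\beta_j-Id}{\eps_j|\log\eps_j|}\rightharpoonup\beta\ \text{ in }L^p(\Omega;\R^{2\times2}).
\]
\end{definition}

\subsection{Main Results}\label{sec:results}

The following four statements are Theorems 1.1--1.4 of \cite{Gi}. From now on we mostly omit the target spaces of functions and measures. The relaxed self-energy $\varphi$ is recalled in \eqref{eq:phi}.

\begin{theorem}\label{thm:gamma}
With respect to the convergence of Definition \ref{def:conv}, the $\Gamma$-limit of $E_\eps$ is
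\[
E^{crit}(\mu,\beta,R)=\frac12\int_\Omega\CC\beta:\beta\,dx+\int_\Omega\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)\,d|\mu|
\]
if $\mu\in\mathcal M(\Omega)\cap H^{-1}(\Omega)$, $\beta\in L^2(\Omega)$ and $\curl\beta=R^T\mu$, and $E^{crit}(\mu,\beta,R)=+\infty$ otherwise.
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compact}
If $\eps_j\to0$ and $\sup_jE_{\eps_j}(\mu_j,\beta_j)<\infty$, then along a subsequence $(\mu_j,\beta_j)\to(\mu,\beta,R)$, where $\mu\in\mathcal M(\Omega)\cap H^{-1}(\Omega)$, $\beta\in L^2(\Omega)$ and $\curl\beta=R^T\mu$.
\end{theorem}

Both rest on the next estimate.

\begin{theorem}[Rigidity]\label{thm:rigidity}
For every $\beta\in L^p(\Omega;\R^{2\times2})$ with $\curl\beta\in\mathcal M(\Omega;\R^2)$ there is $R\in SO(2)$ with
\[
\int_\Omega\Phi(|\beta-R|)\,dx\le C(\Omega,p)\Big(\int_\Omega\Phi(d(\beta))\,dx+|\curl\beta|(\Omega)^2\Big).
\]
\end{theorem}

The last statement is the starting point of \cite{Gi}. For us it is a by-product, and it is not used in the other proofs.

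\begin{theorem}[Bourgain--Brezis type estimate]\label{thm:BB}
Let $f\in L^1(\Omega;\R^2)$ and $\Div f=a+b$ with $a\in H^{-2}(\Omega)$ and $b\in W^{-2,p}(\Omega)$. Then $f=A+B$, where, with $C=C(\Omega,p)$,
\[
\|A\|_{H^{-1}}\le C\big(\|f\|_{L^1}+\|a\|_{H^{-2}}\big),\qquad\|B\|_{W^{-1,p}}\le C\|b\|_{W^{-2,p}} .
\]
\end{theorem}

\section{An Oscillation Inequality in Two Dimensions}\label{sec:osc}

In this section we also allow $p=2$ in the definition of $\Phi$. Write $u_E=\avg_Eu\,dx$ for the mean of $u$ over $E$, and $\osc(u,E)=\avg_E|u-u_E|\,dx$. Recall that $\osc(u,E)\le2\avg_E|u-c|\,dx$ for every constant $c$.

\begin{theorem}\label{thm:osc}
Let $1\le s<p\le2$. Let $u\in L^1_{loc}(\Omega;\R^m)$, let $0\le g\in L^p(\Omega)$, and let $\nu$ be a finite nonnegative measure on $\Omega$. Assume that every open disc $B\Subset\Omega$, of radius $r$ say, satisfies
\begin{equation}\label{eq:disc}
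\osc(u,B)\le\Big(\avg_Bg^s\,dx\Big)^{1/s}+\frac{\nu(B)}r .
\end{equation}
Then there is $c\in\R^m$ such that, with $C=C(\Omega,s,p)$,
\begin{equation}\label{eq:osc}
\int_\Omega\Phi(|u-c|)\,dx\le C\Big(\int_\Omega\Phi(g)\,dx+\nu(\Omega)^2\Big).
\end{equation}
\end{theorem}

We prove this first on a square and then change variables.

\subsection{The Case of a Square}

Squares are half-open and parallel to the axes. The side length of $S$ is $\ell(S)$, and $\lambda S$ is the concentric square of side $\lambda\ell(S)$. Let $\mathcal D$ be the family of dyadic subsquares of $Q_0=[0,1)^2$, including $Q_0$.

\begin{lemma}[John, Str\"omberg]\label{lem:JS}
Let $u:Q_0\to\R^m$ be measurable. Suppose that for each $Q\in\mathcal D$ there are $c_Q\in\R^m$ and $a_Q\ge0$ with
\begin{equation}\label{eq:99}
\big|\{x\in Q:|u(x)-c_Q|>a_Q\}\big|\le\tfrac1{100}|Q| .
\end{equation}
Then $a^*=\sup_{Q\in\mathcal D}a_Q\1_Q$ satisfies $\int_{Q_0}\Phi(|u-c_{Q_0}|)\,dx\le C\int_{Q_0}\Phi(a^*)\,dx$, with an absolute constant $C$.
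\end{lemma}

\begin{proof}
Let $v=|u-c_{Q_0}|$. We claim that for every $t>0$
\begin{equation}\label{eq:goodlambda}
|\{v>3t\}|\le\tfrac8{100}|\{v>t\}|+|\{a^*>t\}| .
\end{equation}
If $t<a_{Q_0}$, the last set is all of $Q_0$. Otherwise $\{v>t\}$ has density at most $\frac1{100}$ in $Q_0$. Consider the maximal dyadic squares in which its density exceeds $\frac18$. They are disjoint, cover $\{v>t\}$ up to a null set, and have total area at most $8|\{v>t\}|$. Let $Q$ be one of them. Comparison with its parent shows that the density in $Q$ is at most $\frac12$. If $a_Q>t$, then $Q\subseteq\{a^*>t\}$. If $a_Q\le t$, then by \eqref{eq:99} some point of $Q$ satisfies both $v\le t$ and $|u-c_Q|\le t$. Hence $|c_Q-c_{Q_0}|\le2t$, and \eqref{eq:99} gives $|Q\cap\{v>3t\}|\le\frac1{100}|Q|$. Summing over $Q$ proves \eqref{eq:goodlambda}.

Multiply \eqref{eq:goodlambda} by $\Phi'(t)$ and integrate over $(0,T)$. With \eqref{eq:Phi} we get
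\[
\frac19\int_{Q_0}\Phi(v\wedge T)\,dx\le\int_{Q_0}\Phi\Big(\frac v3\wedge T\Big)\,dx\le\frac8{100}\int_{Q_0}\Phi(v\wedge T)\,dx+\int_{Q_0}\Phi(a^*)\,dx .
\]
Since $\frac8{100}<\frac19$, we can absorb the first term on the right and let $T\to\infty$.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:square}
Let $s,p$ be as in Theorem \ref{thm:osc}, and let $u,g,\nu$ be as there with $\Omega=(0,1)^2$. Instead of \eqref{eq:disc}, assume that for some odd integer $\Lambda\ge3$
\begin{equation}\label{eq:square}
\osc(u,S)\le\Big(\avg_{\Lambda S}g^s\,dx\Big)^{1/s}+\frac{\nu(\Lambda S)}{\ell(S)}\qquad\text{for all squares $S$ with }\Lambda S\subseteq Q_0 .
\end{equation}
Then \eqref{eq:osc} holds with $C=C(\Lambda,s,p)$.
\end{proposition}

\begin{proof}
Fix $K=2^k\ge2000\Lambda$. Divide each $Q\in\mathcal D$ into $K^2$ equal squares, called its cells. Choose a cell $S_Q$ of largest $\nu$-measure, and put
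\[
m_Q=\nu(Q\setminus S_Q),\qquad b_Q=\Big(\avg_Qg^s\,dx\Big)^{1/s}+\frac{m_Q}{\ell(Q)} .
\]

\noindent\textbf{Step 1.} \emph{Condition \eqref{eq:99} holds with $a_Q=Cb_Q$.}\\
Call a cell $S$ of $Q$ good if $3\Lambda S\subseteq Q\setminus S_Q$. The good cells form the central square array with $K-3\Lambda+1$ rows and columns, less the cells in the block $3\Lambda S_Q$. The other cells thus fill at most the fraction $6\Lambda/K+9\Lambda^2/K^2\le\frac1{200}$ of $Q$. Every good cell lies in a row or a column of the array which misses the block. There are both rows and columns of this kind, and each such row crosses each such column. So any two good cells are joined by a chain of at most $3K$ successively adjacent good cells.

For a good cell $S$, the hypothesis \eqref{eq:square} applied to $3S$ gives $\osc(u,3S)\le Cb_Q$. It follows that $\osc(u,S)\le Cb_Q$, and that $|u_S-u_{S'}|\le Cb_Q$ for each cell $S'$ adjacent to $S$. Let $c_Q$ be the mean of $u$ over one good cell. Following the chains, we obtain
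\[
\sum_{S\text{ good}}\int_S|u-c_Q|\,dx\le C_1b_Q|Q|,\qquad C_1=C_1(\Lambda).
\]
Chebyshev's inequality yields \eqref{eq:99} with $a_Q=200C_1b_Q$.

\medskip
\noindent\textbf{Step 2.} \emph{The numbers $m_Q$ are square summable.}\\
By the choice of $S_Q$,
\[
m_Q^2\le\nu(Q)m_Q=\nu(Q)^2-\nu(Q)\nu(S_Q)\le\nu(Q)^2-\sum_{S\text{ cell of }Q}\nu(S)^2 .
\]
Let $e_n$ be the sum of $\nu(Q)^2$ over the dyadic squares of side $2^{-n}$. Then $0\le e_n\le\nu(Q_0)^2$, and therefore
\begin{equation}\label{eq:telescope}
\sum_{Q\in\mathcal D}m_Q^2\le\sum_{n\ge0}(e_n-e_{n+k})\le k\,\nu(Q_0)^2 .
\end{equation}

\noindent\textbf{Step 3.} \emph{Conclusion.}\\
We have $a^*\le C(M_sg+H)$, where
\[
M_sg=\sup_{Q\in\mathcal D}\Big(\avg_Qg^s\,dx\Big)^{1/s}\1_Q,\qquad H=\Big(\sum_{Q\in\mathcal D}\frac{m_Q^2}{|Q|}\1_Q\Big)^{1/2}.
\]
By \eqref{eq:telescope}, $\|H\|_{L^2}^2\le k\nu(Q_0)^2$. The operator $M_s$ is subadditive. As $s<p\le2$, it is bounded on $L^2$ and on $L^p$ by the dyadic maximal theorem. With $g_1=g\1_{\{g\le1\}}$ and $g_2=g-g_1$, \eqref{eq:Phi} gives
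\[
\int_{Q_0}\Phi(a^*)\,dx\le C\int_{Q_0}(M_sg_1)^2+(M_sg_2)^p+H^2\,dx\le C\Big(\int_{Q_0}\Phi(g)\,dx+\nu(Q_0)^2\Big).
\]
Now apply Lemma \ref{lem:JS}.
\end{proof}

\subsection{Lipschitz Domains}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
The domain $\Omega$ is a finite union of open sets $U=T((0,1)^2)$, where each $T$ is a bi-Lipschitz homeomorphism of $\R^2$. Indeed, where $\partial\Omega$ is the graph of a Lipschitz function $\gamma$, one composes the shear $(x_1,x_2)\mapsto(x_1,x_2+\gamma(x_1))$ with affine maps. The remaining compact part of $\Omega$ is covered by squares.

Let $L$ bound the Lipschitz constants of $T$ and $T^{-1}$, and let $\Lambda>2L^2$ be odd. If $S$ has centre $x$ and $\Lambda S\subseteq Q_0$, then the disc $B=B_{L\ell(S)}(Tx)$ satisfies $T(S)\subseteq B\Subset T(\operatorname{int}\Lambda S)$. By \eqref{eq:disc} and a change of variables, \eqref{eq:square} holds for $u\circ T$, the function $Cg\circ T$ and the measure $E\mapsto C\nu(T(E))$ on $(0,1)^2$. Let $\mathcal E$ denote the bracket in \eqref{eq:osc}. Proposition \ref{prop:square} gives constants $c_U$ with $\int_U\Phi(|u-c_U|)\,dx\le C\mathcal E$. By \eqref{eq:Phi}, any two sets of the cover satisfy $|U\cap U'|\,\Phi(|c_U-c_{U'}|)\le C\mathcal E$. Since the cover is finite and $\Omega$ is connected, \eqref{eq:osc} follows with $c$ equal to any of the $c_U$.
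\end{proof}

For Theorem \ref{thm:BB} we use Ne\v{c}as' inequality, see \cite{AG}: if $1<s<\infty$ and $u$ is a distribution on the unit disc $B_1$ with $\nabla u\in W^{-1,s}(B_1)$, then $u\in L^s(B_1)$ and
\begin{equation}\label{eq:necas}
\|u-u_{B_1}\|_{L^s(B_1)}\le C(s)\|\nabla u\|_{W^{-1,s}(B_1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
Let $X=\|f\|_{L^1}+\|a\|_{H^{-2}}$ and $Y=\|b\|_{W^{-2,p}}$. We may assume $X>0$. By the Hahn--Banach theorem, $a=\Div\Div F_1$ and $b=\Div\Div F_2$ with $\|F_1\|_{L^2}\le CX$ and $\|F_2\|_{L^p}\le CY$. As $\Omega$ is simply connected, there is a scalar distribution $u$ with
\[
f-\Div(F_1+F_2)=\nabla^\perp u .
\]
Fix $s\in(1,p)$. Then $L^1(B_1)$ embeds in $W^{-1,s}(B_1)$. So \eqref{eq:necas} and scaling show that $u\in L^1_{loc}(\Omega)$ satisfies \eqref{eq:disc} with $g=C(|F_1|+|F_2|)$ and $\nu=C|f|\,dx$.

If $Y=0$, Theorem \ref{thm:osc} with exponent $2$ gives $\|u-c\|_{L^2}\le CX$, and we take $A=f$, $B=0$. Otherwise choose $t>0$ with $t^2X^2=t^pY^p$ and apply the theorem to $tu$, writing the resulting constant as $tc$. Split $u-c=u_1+u_2$ with $u_1=(u-c)\1_{\{t|u-c|\le1\}}$. Then
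\[
t^2\|u_1\|_{L^2}^2+t^p\|u_2\|_{L^p}^p=\int_\Omega\Phi(t|u-c|)\,dx\le C(t^2X^2+t^pY^p).
\]
Hence $\|u_1\|_{L^2}\le CX$ and $\|u_2\|_{L^p}\le CY$. Take $A=\Div F_1+\nabla^\perp u_1$ and $B=\Div F_2+\nabla^\perp u_2$.
\end{proof}

\section{The Rigidity Estimate with Mixed Growth}\label{sec:rigidity}

We use the theorem of Friesecke, James and M\"uller \cite{FJM} in its $L^s$ form, see \cite[Proposition 2.6]{CS} or \cite[Theorem 3.1]{Co}: for $1<s<\infty$ and $w\in W^{1,s}(B_1;\R^2)$,
\begin{equation}\label{eq:FJM}
\min_{R\in SO(2)}\|\nabla w-R\|_{L^s(B_1)}\le C(s)\|d(\nabla w)\|_{L^s(B_1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Fix $s\in(1,p)$ and let $\mu=\curl\beta$. Suppose first that $B_1\Subset\Omega$, and set
\[
\gamma(x)=\frac1{2\pi}\nabla^\perp\int_{B_1}\log|x-y|\,d\mu(y).
\]
Then $\curl\gamma=\mu$ in $B_1$. Because $s<2$, Minkowski's inequality gives $\|\gamma\|_{L^s(B_1)}\le C|\mu|(B_1)$. Thus $\beta-\gamma$ is the gradient of a map in $W^{1,s}(B_1)$, and \eqref{eq:FJM} implies
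\[
\osc(\beta,B_1)\le C\big(\|d(\beta)\|_{L^s(B_1)}+|\mu|(B_1)\big).
\]
After translation and scaling, this argument applies to any disc $B\Subset\Omega$. It shows that $u=\beta$ satisfies \eqref{eq:disc} with $g=Cd(\beta)$ and $\nu=C|\mu|$. Theorem \ref{thm:osc} gives the desired estimate with some matrix $F$ in place of $R$. Let $R$ be a rotation closest to $F$. Then
\[
|\beta-R|\le|\beta-F|+d(F)\le2|\beta-F|+d(\beta),
\]
and \eqref{eq:Phi} completes the proof.
\end{proof}

\begin{remark}\label{rem:scaling}
If $\Omega$ and $\beta$ are replaced by $\lambda\Omega$ and $\beta(\cdot/\lambda)$, all three terms in Theorem \ref{thm:rigidity} are multiplied by $\lambda^2$. In particular, one constant serves for all discs.
\end{remark}

\section{Proof of the $\Gamma$-Limit Result}\label{sec:gamma}

Fix a sequence $\eps_j\to0$. We abbreviate
\[
\eps=\eps_j,\qquad\rho=\rho_{\eps_j},\qquad N=|\log\eps_j|,\qquad h=\eps N,
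\]
and we suppress the index $j$ on the right of $\mu_j=\sum_i\eps\xi_i\delta_{x_i}$. All estimates are meant for large $j$, with constants independent of $i$ and $j$.

\subsection{Compactness}\label{sec:compactness}

\begin{lemma}\label{lem:mass}
If $\sup_jE_{\eps_j}(\mu_j,\beta_j)<\infty$, then $\sum_i|\xi_i|^2\le CN$. Consequently there are at most $CN$ dislocations, and $|\mu_j|(\Omega)\le Ch$.
\end{lemma}

\begin{proof}
Fix $i$, translate $x_i$ to the origin, and let $b=\eps|\xi_i|$. Testing $\curl\beta_j=\mu_j$ with radial functions shows that, for almost every $r<\rho$ and every constant matrix $F$,
\begin{equation}\label{eq:circ}
\int_{\partial B_r}(\beta_j-F)\tau\,d\mathcal H^1=\eps\xi_i ,
\end{equation}
where $\tau$ is the unit tangent. We also note that
\begin{equation}\label{eq:affine}
\Phi(t)\ge\lambda t-\lambda^2/4\qquad\text{for }t\ge0,\ 0\le\lambda\le1 .
\end{equation}

First we show $b\le\sqrt\eps$. Since $|\beta_j\tau|\le1+d(\beta_j)$, the choices $F=0$ and $\lambda=1$ give
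\[
\int_{\partial B_r}\Phi(d(\beta_j))\,d\mathcal H^1\ge b-\tfrac52\pi r .
\]
If $b>\sqrt\eps$, integration over $0<r<\sqrt\eps/10$ yields $\int_\Omega\Phi(d(\beta_j))\,dx\ge\eps/50$. This is impossible, as the integral is at most $C\eps^2N^2$.

Now let $F$ be the rotation given by Theorem \ref{thm:rigidity} on $B_\rho$. For $\sqrt\eps<r<\rho$ we may take $\lambda=b/(\pi r)$ in \eqref{eq:affine}, and \eqref{eq:circ} gives $\int_{\partial B_r}\Phi(|\beta_j-F|)\,d\mathcal H^1\ge b^2/(2\pi r)$. Integrate in $r$, and use $\rho\ge\eps^{1/4}$ and Remark \ref{rem:scaling}:
\[
\frac{Nb^2}{8\pi}\le\int_{B_\rho}\Phi(|\beta_j-F|)\,dx\le C\int_{B_\rho}W(\beta_j)\,dx+Cb^2 .
\]
The last term is absorbed because $N\to\infty$. Summing over the disjoint discs, we get $N\eps^2\sum_i|\xi_i|^2\le C\eps^2N^2$. The other assertions follow since $\mathbb S\setminus\{0\}$ has positive distance from $0$.
\end{proof}

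\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Lemma \ref{lem:mass} and Theorem \ref{thm:rigidity} there are rotations $R_j$ with
\begin{equation}\label{eq:global}
\int_\Omega\Phi(|\beta_j-R_j|)\,dx\le Ch^2 .
\end{equation}
Define
\begin{equation}\label{eq:G}
G_j=\frac{R_j^T\beta_j-Id}h,\qquad G_j'=G_j\1_{\{h|G_j|\le1/N\}},\qquad G_j''=G_j-G_j' .
\end{equation}
We have $\Phi(t)=t^2$ for $t\le1/N$, and $\Phi(t)\ge N^{q-2}t^q$ for $t>1/N$ and $q\in\{1,p\}$. So \eqref{eq:global} implies
\begin{equation}\label{eq:split}
\|G_j'\|_{L^2}\le C,\qquad\|G_j''\|_{L^1}\le ChN,\qquad\|G_j''\|_{L^p}^p\le C(hN)^{2-p}\to0 .
\end{equation}
Along a subsequence, $R_j\to R$, $\mu_j/h\stackrel*\rightharpoonup\mu$, and $G_j'\rightharpoonup\beta$ in $L^2$. Then $G_j\rightharpoonup\beta$ in $L^p$. Passing to the limit in $\curl G_j=R_j^T\mu_j/h$ gives $\curl\beta=R^T\mu$, and in particular $\mu\in H^{-1}$.
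\end{proof}

\subsection{The Self-Energy}

Let $(r,\theta)$ be polar coordinates, with frame $e_r,e_\theta$. For $\xi\in\R^2$ set
\[
\psi(\xi)=\min\Big\{\int_0^{2\pi}W_0(\Gamma)\,d\theta:\ \Gamma=f(\theta)\otimes e_\theta+v\otimes e_r,\ f\in L^2((0,2\pi);\R^2),\ \int_0^{2\pi}f\,d\theta=\xi,\ v\in\R^2\Big\}.
\]
This quadratic problem is coercive, because $e_r\cdot\Gamma e_r=v\cdot e_r$ and $|f|\le\sqrt2(|\sym\Gamma|+|v|)$. Its minimizer $\Gamma_\xi$ is thus unique and linear in $\xi$, and $\psi$ is a quadratic form. Variations of $f$ and of $v$ show that $(\CC\Gamma_\xi)e_\theta$ is a constant $a$ and that $(\CC\Gamma_\xi)e_r$ has mean zero. So
\[
\CC\Gamma_\xi=a\otimes e_\theta+w'(\theta)\otimes e_r,\qquad 2\psi(\xi)=\int_0^{2\pi}\CC\Gamma_\xi:\Gamma_\xi\,d\theta=a\cdot\xi,
\]
where $w$ is $2\pi$-periodic and $w(0)=0$. Multiplying $(\CC\Gamma_\xi)e_\theta=a$ by $f$ gives $|f|\le C(|a|+|v|)$. By linearity, $a$, $\Gamma_\xi$, $w'$ and $w$ are therefore bounded by $C|\xi|$.

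The field $\eta_\xi=\Gamma_\xi(\theta)/r$ differs from $\xi\otimes e_\theta/(2\pi r)$ by the gradient of a function in $W^{1,1}_{loc}(\R^2)$. Since $\nabla^\perp\zeta=\partial_r\zeta\otimes e_\theta-r^{-1}\partial_\theta\zeta\otimes e_r$, we obtain
\begin{equation}\label{eq:eta}
\curl\eta_\xi=\xi\delta_0,\qquad\CC\eta_\xi=\nabla^\perp\big(a\log r-w(\theta)\big),\qquad\int_{B_{r_2}\setminus B_{r_1}}W_0(\eta_\xi)\,dx=\psi(\xi)\log\frac{r_2}{r_1}.
\end{equation}
In particular $\Div\CC\eta_\xi=0$ in $\R^2$. Thus $\eta_\xi$ is the equilibrium strain of a single dislocation and $\psi(\xi)$ is the coefficient of the logarithm in its energy, which is the self-energy of \cite{GLP,Gi}. The relaxed self-energy is
\begin{equation}\label{eq:phi}
\varphi(R,\xi)=\inf\Big\{\sum_{k=1}^n\lambda_k\psi(R^T\xi_k):\ n\in\mathbb N,\ \lambda_k\ge0,\ \xi_k\in\mathbb S,\ \sum_{k=1}^n\lambda_k\xi_k=\xi\Big\}.
\end{equation}
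The function $\varphi(R,\cdot)$ is finite, nonnegative, convex and positively $1$-homogeneous, and $\varphi(R,\xi)\le\psi(R^T\xi)$ for $\xi\in\mathbb S$. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, the functional
\[
\mathcal F_R(\mu)=\int_\Omega\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)\,d|\mu|
\]
is lower semicontinuous along weakly$*$ convergent sequences.

The following lower bound allows for an error in $L^1$, which is all that mixed growth requires.

\begin{lemma}\label{lem:annulus}
Let $0<4r_1<r_2$ and $A=B_{r_2}\setminus B_{r_1}$. Let $G'\in L^2(B_{r_2})$ and $G''\in L^1(B_{r_2})$ satisfy $\curl(G'+G'')=\xi\delta_0$. Then, with $C$ depending only on $\CC$,
\[
\int_AW_0(G')\,dx\ge\psi(\xi)\log\frac{r_2}{r_1}-C|\xi|\Big(\|G'\|_{L^2(A)}+\frac{\|G''\|_{L^1(A)}}{r_1}\Big).
\]
\end{lemma}

\begin{proof}
Put $L=\log(r_2/r_1)$. Let $\chi$ be $0$ on $[0,r_1]$, $1$ on $[2r_1,r_2/2]$, $0$ at $r_2$, and affine in between. Then $|\chi'(r)|\le2/r$. Define
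\[
\zeta=a\log\frac{\max\{r,r_1\}}{r_2}-\chi(r)w(\theta),\qquad\sigma=\nabla^\perp\zeta .
\]
The function $\zeta$ is Lipschitz, vanishes on $\partial B_{r_2}$ and equals $-La$ on $B_{r_1}$. By approximation it may be used to test the curl constraint, which gives
\[
\int_A\sigma:(G'+G'')\,dx=-\xi\cdot\zeta(0)=2L\psi(\xi).
\]
Moreover $|\sigma|\le C|\xi|/r$, and $\sigma=\CC\eta_\xi$ for $2r_1<r<r_2/2$ by \eqref{eq:eta}. Hence $\|\CC\eta_\xi-\sigma\|_{L^2(A)}\le C|\xi|$. Integrating the inequality $W_0(G')\ge\CC\eta_\xi:G'-W_0(\eta_\xi)$ over $A$, we find
\[
\int_AW_0(G')\,dx\ge2L\psi(\xi)-\int_A\sigma:G''\,dx+\int_A(\CC\eta_\xi-\sigma):G'\,dx-L\psi(\xi).
\]
H\"older's inequality now gives the claim.
\end{proof}

\subsection{The $\Gamma$-Convergence Result}

Theorem \ref{thm:gamma} consists of the next two propositions.

\begin{proposition}[Lower bound]
If $(\mu_j,\beta_j)\to(\mu,\beta,R)$, then $\liminf_jE_{\eps_j}(\mu_j,\beta_j)\ge E^{crit}(\mu,\beta,R)$.
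\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the energies are bounded and converge. Let $R_j$ be the rotations of Definition \ref{def:conv}, and let $\tilde R_j$ be those found in the proof of Theorem \ref{thm:compact}. Both $(\beta_j-R_j)/h$ and $(\beta_j-\tilde R_j)/h$ are bounded in $L^p$, so $|R_j-\tilde R_j|\le Ch$. By \eqref{eq:Phi}, the bound \eqref{eq:global} then holds for $R_j$ too. With the notation \eqref{eq:G} we thus have \eqref{eq:split}. It follows that $G_j'\rightharpoonup\beta$ in $L^2$ and $\curl\beta=R^T\mu\in H^{-1}$.

Pointwise, $W(\beta_j)=W(Id+hG_j)\ge W(Id+hG_j')$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:linearized}
E_{\eps_j}(\mu_j,\beta_j)\ge\int_\Omega W_0(G_j')\,dx-C\omega(1/N).
\end{equation}
Let $D_j=\bigcup_iB_\rho(x_i)$. By Lemma \ref{lem:mass} and \eqref{eq:rho}, $|D_j|\le CN\rho^2\to0$. Therefore $G_j'\1_{\Omega\setminus D_j}\rightharpoonup\beta$ in $L^2$, and by convexity
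\begin{equation}\label{eq:far}
\liminf_j\int_{\Omega\setminus D_j}W_0(G_j')\,dx\ge\int_\Omega W_0(\beta)\,dx .
\end{equation}
Around each $x_i$ apply Lemma \ref{lem:annulus} with $\xi=R_j^T\xi_i/N$, $r_1=hN$ and $r_2=\rho$. By \eqref{eq:rho}, $\log(r_2/r_1)=(1+o(1))N$. Summation and the Cauchy--Schwarz inequality give
\[
\int_{D_j}W_0(G_j')\,dx\ge\frac{1+o(1)}N\sum_i\psi(R_j^T\xi_i)-\frac CN\Big(\sum_i|\xi_i|^2\Big)^{1/2}\Big(\|G_j'\|_{L^2}+\frac{\|G_j''\|_{L^1}}{hN}\Big).
\]
The last term is $O(N^{-1/2})$ by Lemma \ref{lem:mass} and \eqref{eq:split}. Since $|\psi(R_j^T\xi_i)-\psi(R^T\xi_i)|\le C|R_j-R||\xi_i|^2$, another use of Lemma \ref{lem:mass} yields
\[
\int_{D_j}W_0(G_j')\,dx\ge\frac1N\sum_i\psi(R^T\xi_i)-o(1)\ge\mathcal F_R(\mu_j/h)-o(1).
\]
The lower limit of the right-hand side is at least $\mathcal F_R(\mu)$. Together with \eqref{eq:linearized} and \eqref{eq:far}, this proves the proposition.
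\end{proof}

\begin{proposition}[Upper bound]
If $E^{crit}(\mu,\beta,R)<\infty$, there is a sequence $(\mu_j,\beta_j)\to(\mu,\beta,R)$ with $\limsup_jE_{\eps_j}(\mu_j,\beta_j)\le E^{crit}(\mu,\beta,R)$.
\end{proposition}

\begin{proof}
Multiplying $\mu$, $\mu_j$, $\beta_j$ and the lattice $\mathbb S$ by $R^T$, we reduce to $R=Id$. Write $\mathcal F=\mathcal F_{Id}$. Let $\mathcal P=\nabla^\perp\Delta^{-1}$, with Dirichlet conditions for the Laplacian. This operator is bounded from $H^{-1}(\Omega)$ to $L^2(\Omega)$, and $\curl\mathcal P\nu=\nu$. Recall also that weak convergence in $L^2(\Omega)$ implies strong convergence in $H^{-1}(\Omega)$.

Call a measure \emph{elementary} if it is given as a finite sum $\sum_l\lambda_l\xi^l\1_{V_l}\,dx$ with $\lambda_l>0$, $\xi^l\in\mathbb S\setminus\{0\}$ and disjoint open rectangles $V_l\subseteq\Omega$. The \emph{cost} of this sum is $\sum_l\lambda_l\psi(\xi^l)|V_l|$.

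\medskip
\noindent\textbf{Step 1.} \emph{If $\mu$ is elementary with cost $\kappa$, there are $(\mu_j,\beta_j)$ with}
\begin{equation}\label{eq:recovery}
\frac{\beta_j-Id}h\to\beta\ \text{ strongly in }L^p,\qquad\limsup_jE_{\eps_j}(\mu_j,\beta_j)\le\int_\Omega W_0(\beta)\,dx+\kappa .
\end{equation}
For each $l$ take a square grid of side $(\lambda_lN)^{-1/2}$. At the centre of every grid square contained in $V_l$, place a dislocation with Burgers vector $\xi^l$. The resulting measure $\mu_j=\sum_i\eps\xi_i\delta_{x_i}$ has at most $CN$ atoms, and
\[
|\xi_i|\le C,\qquad\mu_j/h\stackrel*\rightharpoonup\mu,\qquad\frac1N\sum_i\psi(\xi_i)\to\kappa .
\]
For a small fixed $c>0$ and $r_j=cN^{-1/2}$, the discs $B_{r_j}(x_i)$ are disjoint and lie in $\Omega$. By \eqref{eq:rho}, $\rho/r_j\to0$, so $\mu_j\in X_\eps$.

Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$, and set
\[
H_j(x)=\frac1N\sum_i\chi\Big(\frac{x-x_i}{r_j}\Big)\eta_{\xi_i}(x-x_i),\qquad\nu_j=\frac{\mu_j}h-\curl H_j .
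\]
By \eqref{eq:eta} and the product rule, $\nu_j$ is a function with $|\nu_j|\le C/(Nr_j^2)\le C$. Also $\|H_j\|_{L^p}^p\le CN^{1-p}r_j^{2-p}\to0$. So $\nu_j\to\mu$ in distributions, hence weakly in $L^2$, hence strongly in $H^{-1}$. Define
\[
Z_j=\beta+\mathcal P(\nu_j-\mu),\qquad\beta_j=Id+h(Z_j+H_j).
\]
Then $Z_j\to\beta$ in $L^2$, $\curl\beta_j=\mu_j$, and the first part of \eqref{eq:recovery} holds.

To estimate the energy, let $U_j=\bigcup_iB_h(x_i)$. On $U_j$ we use $W(\beta_j)\le Ch^2|Z_j|^2+C\Phi(h|H_j|)$ and
\[
\int_{B_h}\Phi\Big(\frac\eps{|x|}\Big)\,dx=\int_{B_\eps}\frac{\eps^p}{|x|^p}\,dx+\int_{B_h\setminus B_\eps}\frac{\eps^2}{|x|^2}\,dx\le C\eps^2(1+\log N).
\]
As $|U_j|\to0$, this gives
\[
\frac1{h^2}\int_{U_j}W(\beta_j)\,dx\le C\int_{U_j}|Z_j|^2\,dx+C\,\frac{1+\log N}N\to0 .
\]
Next let $H_j'=H_j\1_{\Omega\setminus U_j}$. From $|\eta_{\xi_i}(x)|\le C/|x|$, \eqref{eq:eta} and $\log(r_j/h)\le N$ we get
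\[
h|H_j'|\le\frac CN,\qquad\|H_j'\|_{L^2}\le C,\qquad\int_\Omega W_0(H_j')\,dx\le\frac1N\sum_i\psi(\xi_i).
\]
Since $H_j'\to0$ in $L^p$, it follows that $H_j'\rightharpoonup0$ in $L^2$. On $\Omega\setminus U_j$, \eqref{eq:taylor} and the monotonicity of $\omega$ give
\[
h^{-2}W(\beta_j)\le W_0(Z_j+H_j')+4\omega(2h|Z_j|)|Z_j|^2+4\omega(2h|H_j'|)|H_j'|^2 .
\]
The right-hand side is nonnegative, and we integrate it over all of $\Omega$. The third term contributes at most $C\omega(C/N)\to0$. The second contributes $o(1)$, because $|Z_j|^2$ converges in $L^1$ while $\omega(2h|Z_j|)$ is bounded and tends to $0$ in measure. In the first, the mixed term $\int_\Omega\CC Z_j:H_j'\,dx$ tends to $0$, so the upper limit is at most $\int_\Omega W_0(\beta)\,dx+\kappa$. This proves \eqref{eq:recovery}.

\medskip
\noindent\textbf{Step 2.} \emph{Every $\mu\in\mathcal M(\Omega)\cap H^{-1}(\Omega)$ is the $H^{-1}$-limit of elementary measures $\mu^n$ whose costs satisfy $\limsup_n\kappa_n\le\mathcal F(\mu)$.}\\
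Choose $\chi_n\in C_c^\infty(\Omega;[0,1])$ with $\chi_n=1$ where $\dist(\cdot,\partial\Omega)\ge1/n$, and $|\nabla\chi_n|\le Cn$. On a bounded Lipschitz domain, Hardy's inequality $\|v/\dist(\cdot,\partial\Omega)\|_{L^2}\le C\|\nabla v\|_{L^2}$ holds for $v\in H^1_0$. So multiplication by $\chi_n$ is bounded on $H^1_0$ uniformly in $n$, and by duality on $H^{-1}$. It converges to the identity on the dense subspace $L^2$. Hence $\chi_n\mu\to\mu$ in $H^{-1}$, and clearly $\mathcal F(\chi_n\mu)\le\mathcal F(\mu)$. We may thus assume that $\mu$ has compact support.

Now mollify $\mu$, and then average its density over the squares of a fine grid. Both operations change $\mu$ arbitrarily little in $H^{-1}$, and by Jensen's inequality neither increases $\mathcal F$. Treating the finitely many squares separately, we are left with $\mu=\xi\1_V\,dx$ for a square $V\Subset\Omega$ and $\xi\ne0$.

Take $\xi=\sum_k\lambda_k\xi_k$ almost optimal in \eqref{eq:phi}, with all $\lambda_k\xi_k\ne0$, and let $\lambda=\sum_k\lambda_k$. Fill $V$ periodically with parallel strips, so that the density $\lambda\xi_k$ occupies the volume fraction $\lambda_k/\lambda$. This is an elementary measure with cost $|V|\sum_k\lambda_k\psi(\xi_k)$, which is arbitrarily close to $\mathcal F(\mu)$. As the period tends to zero, it converges to $\mu$ weakly in $L^2$, and hence in $H^{-1}$.

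\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}\\
Take $\mu^n$ from Step 2 and put $\beta^n=\beta+\mathcal P(\mu^n-\mu)$. Then $\curl\beta^n=\mu^n$ and $\beta^n\to\beta$ in $L^2$. Apply Step 1 to each pair $(\mu^n,\beta^n)$. A diagonal sequence $(\mu_j,\beta_j)$ satisfies \eqref{eq:recovery} with $\mathcal F(\mu)$ in place of $\kappa$. The measures $\mu_j/h=\curl\big((\beta_j-Id)/h\big)$ converge to $\mu$ in distributions, and their masses are bounded by Lemma \ref{lem:mass}. They therefore converge weakly$*$, so that $(\mu_j,\beta_j)\to(\mu,\beta,Id)$ with $R_j=Id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} S.~Almi, D.~Reggiani, and F.~Solombrino. Geometric rigidity for incompatible fields in the multi-well case and an application to strain-gradient plasticity. arXiv:2311.00438.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

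\bibitem{AG} C.~Amrouche and V.~Girault. Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension. \emph{Czechoslovak Math. J.}, 44:109--140, 1994.

\bibitem{ASW} R.~Ayoush, D.~Stolyarov, and M.~Wojciechowski. Sobolev martingales. \emph{Rev. Mat. Iberoam.}, 37:1225--1246, 2021.

\bibitem{BB03} J.~Bourgain and H.~Brezis. On the equation $\operatorname{div}Y=f$ and application to control of phases. \emph{J. Amer. Math. Soc.}, 16:393--426, 2003.

\bibitem{BB07} J.~Bourgain and H.~Brezis. New estimates for elliptic equations and Hodge type systems. \emph{J. Eur. Math. Soc.}, 9:277--315, 2007.

\bibitem{Co} S.~Conti. Lecture notes on geometric rigidity and Korn's inequality in elasticity. arXiv:2612.14730.

\bibitem{CDM} S.~Conti, G.~Dolzmann, and S.~M\"uller. Korn's second inequality and geometric rigidity with mixed growth conditions. \emph{Calc. Var. Partial Differential Equations}, 50:437--454, 2014.

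\bibitem{CG} S.~Conti and A.~Garroni. Sharp rigidity estimates for incompatible fields as a consequence of the Bourgain Brezis div-curl result. \emph{C. R. Math. Acad. Sci. Paris}, 359:155--160, 2021.

\bibitem{CGM} S.~Conti, A.~Garroni, and R.~Marziani. Line-tension limits for line singularities and application to the mixed-growth case. arXiv:2207.01526.

\bibitem{CGO} S.~Conti, A.~Garroni, and M.~Ortiz. The line-tension approximation as the dilute limit of linear-elastic dislocations. \emph{Arch. Ration. Mech. Anal.}, 218:699--755, 2015.

\bibitem{CS} S.~Conti and B.~Schweizer. Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance. \emph{Comm. Pure Appl. Math.}, 59:830--868, 2006.

\bibitem{FJM} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

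\bibitem{GLP} A.~Garroni, G.~Leoni, and M.~Ponsiglione. Gradient theory for plasticity via homogenization of discrete dislocations. \emph{J. Eur. Math. Soc.}, 12:1231--1266, 2010.

\bibitem{Gi} J.~Ginster. Strain-gradient plasticity as the $\Gamma$-limit of a nonlinear dislocation energy with mixed growth. \emph{SIAM J. Math. Anal.}, 51:3424--3464, 2019. Theorem numbers refer to arXiv:1806.05067.

\bibitem{Jo} F.~John. Quasi-isometric mappings. In \emph{Seminari 1962/63 di Analisi, Algebra, Geometria e Topologia}, vol.~2, pages 462--473. Cremonese, Rome, 1965.

\bibitem{LL} G.~Lauteri and S.~Luckhaus. Geometric rigidity estimates for incompatible fields in dimension $\ge3$. arXiv:1703.03288.

\bibitem{MP} S.~M\"uller and M.~Palombaro. Derivation of a rod theory for biphase materials with dislocations at the interface. \emph{Calc. Var. Partial Differential Equations}, 48:315--335, 2013.

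\bibitem{MSZ} S.~M\"uller, L.~Scardia, and C.~I. Zeppieri. Geometric rigidity for incompatible fields, and an application to strain-gradient plasticity. \emph{Indiana Univ. Math. J.}, 63:1365--1396, 2014.

\bibitem{SZ} L.~Scardia and C.~I. Zeppieri. Line-tension model for plasticity as the $\Gamma$-limit of a nonlinear dislocation energy. \emph{SIAM J. Math. Anal.}, 44:2372--2400, 2012.

\bibitem{Sto} D.~Stolyarov. Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities. arXiv:2109.08014.

\bibitem{Str} J.-O. Str\"omberg. Bounded mean oscillation with Orlicz norms and duality of Hardy spaces. \emph{Indiana Univ. Math. J.}, 28:511--544, 1979.

\end{thebibliography}

\end{document}
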